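\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\PP{{\mathbf P}}
\def\EE{{\mathbf E}}
\def\ee{{\mathrm e}}
\def\one{{\mathbf 1}}
\def\qed{\hfill$\Box$\bigskip}

\begin{document}

\centerline{\Large\bf Upper limits of recurrent walks in random environment}
\medskip
\centerline{\Large\bf and arbitrary random scenery}
\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Let $Z_n$ be the sum of an i.i.d.\ real scenery along a recurrent walk in an i.i.d.\ environment on $\mathbb Z$, other than the simple symmetric walk. We prove that either $\limsup Z_n/n$ is the essential supremum of the scenery, or $Z_n/n\to-\infty$, and we give a necessary and sufficient criterion. The scenery may be unbounded on both sides, and no ellipticity or moment condition is imposed on the environment. This yields an analogue of the Kesten--Erickson trichotomy. For Sinai's walk the criterion becomes an explicit integral test, valid for every law of the scenery.\par}
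\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Random walk in random environment}

Let $\omega=(\omega_x,\,x\in\mathbb Z)$ be i.i.d.\ with values in $(0,1)$, and call its law $P$. Under $P^z_\omega$, the chain $(X_n)$ starts at $z$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. The starting point is $0$ unless another is specified. Put $\rho_x:=(1-\omega_x)/\omega_x$, and define the potential by $V(0):=0$ and $V(x)-V(x-1):=\log\rho_x$. Our only standing assumption is
\begin{equation}\label{osc}
\limsup_{x\to+\infty}V(x)=+\infty,\qquad \liminf_{x\to+\infty}V(x)=-\infty,\qquad P\hbox{-a.s.}
\end{equation}
By Solomon's theorem \cite{solomon}, this says exactly that the walk is recurrent and is not the simple symmetric walk. We speak of Sinai's walk \cite{sinai} when, for some $D<\infty$,
\begin{equation}\label{sinai}
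|\log\rho_0|\le D\ \hbox{ a.s.},\qquad E[\log\rho_0]=0,\qquad \sigma^2:={\rm Var}(\log\rho_0)>0 .
\end{equation}

Let $L(n,x):=\#\{0\le i\le n: X_i=x\}$. For Sinai's walk these local times concentrate near the bottom of a valley of $V$. Andreoletti \cite{andreoletti} proves almost sure concentration estimates. Limits in law, expressed through an infinite valley, are obtained by Gantert, Peres and Shi \cite{gps} and by Comets, Loukianov and Loukianova \cite{cll}.

\subsection{Random walk in random scenery}

Let $\xi=(\xi_x,\,x\in\mathbb Z)$ be i.i.d.\ real variables with law $Q$, independent of the environment and the walk. Write $\PP:=P\otimes Q$, with expectation $\EE$, and let $\mathbb P$, $\mathbb E$ refer to the joint law of $(\omega,\xi,X)$. As in Kesten and Spitzer \cite{ks}, we consider
$$
Z_n:=\sum_{i=0}^n\xi_{X_i}=\sum_{x\in\mathbb Z}\xi_x\,L(n,x).
$$
If no site were revisited, $Z_n$ would be a sum of i.i.d.\ variables. For such a sum with $\EE|\xi_0|=\infty$, Kesten \cite{kesten} shows that $Z_n/n$ tends to $+\infty$, tends to $-\infty$, or oscillates between the two. Erickson \cite{erickson} separates the three cases by an integral test. Related criteria for sums driven by a positive recurrent chain are given by Alsmeyer and Buckmann \cite{ab}. Under (\ref{osc}) the chain is null recurrent, and the answer is different.

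\subsection{Random environment and random scenery}

Let $a:={\rm ess\,sup}\,\xi_0\in(-\infty,+\infty]$. R\'ev\'esz (\cite{revesz}, p.~353) conjectured that $\limsup Z_n/n=a$ for Sinai's walk when $a<\infty$. The closest earlier work is that of Zindy \cite{zindy}, who assumes (\ref{sinai}) and $a<\infty$. He proves the conjecture if $Q\{\xi_0^->\lambda\}\le(\log\lambda)^{-2-\varepsilon}$ for large $\lambda$, and proves $Z_n/n\to-\infty$ if $Q\{\xi_0^->\lambda\}\ge(\log\lambda)^{-2+\varepsilon}$ for large $\lambda$. He leaves open the case $\varepsilon=0$, and the question whether the upper limit always lies in $\{-\infty,a\}$.

We remove every hypothesis on the scenery, including $a<\infty$, and we replace (\ref{sinai}) by (\ref{osc}). When $a=\infty$, large positive values compete with large negative ones, and the criterion has to involve both tails.

The reversible measure, the resistances and the Green function are
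$$
\pi(x):=\ee^{-V(x-1)}+\ee^{-V(x)},\qquad R(x,y):=\sum_{j=x\wedge y}^{(x\vee y)-1}\ee^{V(j)},\qquad G(x,y):=\pi(x)R(x,y).
$$
Thus $G(x,y)$ is the mean number of visits to $x$, starting from $x$, before $y$ is hit. Give each site the \emph{weight} $w_y:=1+|\xi_y|$. For $b\ge0$ define
\begin{align*}
\zeta^\pm(b)&:=\min\Big\{n\ge1:\ \sum_{i=1}^nw_{\pm i}\,\pi(\pm i)>b\,\pi(0)\Big\},\\
\ell^\pm(b)&:=\zeta^\pm(b)\wedge\inf\Big\{n\ge1:\ \sum_{i=1}^nw_{\pm i}\,G(\pm i,0)>b\,G\big(0,\mp\zeta^\mp(b)\big)\Big\},\\
m(b)&:=\EE[\ell^+(b)+\ell^-(b)]\in[2,\infty].
\end{align*}
In words, place a weight $b$ at the origin. At equilibrium, the sites within distance $\zeta^\pm$ outweigh it. The second condition in $\ell^\pm$ compares the weight collected on the way to $0$ with what can be collected at $0$ before the heavy sites on the other side are met. So $m(b)$ measures the number of starting points from which the weight $b$ can prevail.

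\begin{theorem}\label{t:main}
Assume (\ref{osc}), and let $\xi_0$ have an arbitrary law on $\mathbb R$.
\begin{itemize}
\item[(i)] If $\EE[m(b+\xi_0^+)]=\infty$ for some $b>0$, then $\limsup_{n\to\infty}Z_n/n=a$, $\mathbb P$-a.s.
\item[(ii)] Otherwise $\lim_{n\to\infty}Z_n/n=-\infty$, $\mathbb P$-a.s. More precisely,
$$\sum_{i=0}^n(1+\xi^+_{X_i})=o\Big(\sum_{i=0}^n\xi^-_{X_i}\Big),\qquad \mathbb P\hbox{-a.s.}$$
\end{itemize}
\end{theorem}

Applying this to $\xi$ and to $-\xi$ gives the trichotomy.

\begin{corollary}
Under (\ref{osc}), one of the following holds almost surely: $Z_n/n\to+\infty$; or $Z_n/n\to-\infty$; or $\liminf Z_n/n={\rm ess\,inf}\,\xi_0$ and $\limsup Z_n/n={\rm ess\,sup}\,\xi_0$.
\end{corollary}

For Sinai's walk we can compute $m$ up to constant factors. Put
$$
Y:=\log(1+|\xi_0|),\qquad Y_+:=\log(1+\xi_0^+),\qquad q(t):=Q\{Y>t\},\qquad F:=1-q .
$$
Define $\theta_\pm(t)\ge0$ by $E[\rho_0^{\pm\theta_\pm(t)}]=1/\max\{F(t),\frac12\}$. Let $u_\pm$ be the positive increasing $C^1$ solution on $\mathbb R$ of $u''=\theta_\pm^2u$ (almost everywhere). It is unique up to a constant factor, because $\theta_\pm$ is a positive constant on $(-\infty,0)$. Set
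$$
\Psi(s):=\int_s^\infty(t-s)\,\frac{u_+(s)u_-(s)}{u_+(t)u_-(t)}\,dt\in(0,\infty].
$$
The notation $\asymp$ means comparison up to constant factors, with both sides allowed to be infinite.

\begin{theorem}\label{t:sinai}
Assume (\ref{sinai}), and let $\xi_0$ have an arbitrary law. Then $m(\ee^s)\asymp\Psi(s)$ for large $s$. Consequently, $\mathbb P$-a.s.,
$$
\limsup_{n\to\infty}\frac{Z_n}n=\begin{cases}a&\hbox{if }\ \EE[\Psi(Y_+)]=\infty,\\ -\infty&\hbox{if }\ \EE[\Psi(Y_+)]<\infty.\end{cases}
$$
If $\EE[Y]<\infty$, the same holds with $\theta_\pm^2$ replaced by $2q/\sigma^2$.
\end{theorem}

\begin{corollary}\label{c:closed}
Assume (\ref{sinai}).
\begin{itemize}
\item[(a)] If $\int^\infty t^3q(t)^2dt<\infty$, then for large $s$,
$$
m(\ee^s)\asymp s^2\,\Phi(s)\int_s^\infty\frac{dt}{t\,\Phi(t)},\qquad \Phi(t):=\exp\Big\{\frac2{\sigma^2}\,\EE[(Y\wedge t)^2]\Big\}.
$$
\item[(b)] If $\liminf t^2q(t)>0$ and $\limsup q(t)/q(2t)<\infty$ as $t\to\infty$, then $m(\ee^s)\asymp1/q(s)$ for large $s$. In this case $Z_n/n\to-\infty$ if and only if
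$$\int_{(0,\infty)}\frac{Q\{\xi_0\in dx\}}{Q\{|\xi_0|>x\}}<\infty .$$
\end{itemize}
\end{corollary}

Here are three consequences for Sinai's walk.
\begin{itemize}
\item If $\EE[Y^2]<\infty$, then $Z_n/n$ oscillates between the essential bounds of $\xi_0$, however unbalanced the two tails are.
\item If $Q\{|\xi_0|>\lambda\}\asymp(\log\lambda)^{-\alpha}$ with $0<\alpha\le2$, then $Z_n/n\to-\infty$ if and only if $\EE[Y_+^\alpha]<\infty$. The special case $\alpha=2$, $a<\infty$ is the critical case of \cite{zindy}.
\item Suppose $Q\{|\xi_0|>\lambda\}\sim c\,(\log\lambda)^{-2}(\log\log\lambda)^{-1}$. If $c<\sigma^2/4$, there is oscillation between the essential bounds. If $c>\sigma^2/4$, then $Z_n/n\to-\infty$ if and only if $\EE[Y_+^2\log(2+Y_+)]<\infty$.
\end{itemize}

As in \cite{zindy}, the mechanism is a competition between concentration and large values of the scenery. Instead of constructing a favourable valley, we count the sites which at some time dominate the sum. The mean of this count is controlled by a good-$\lambda$ inequality in the manner of Burkholder and Gundy \cite{bg}. Its second moment is controlled by a renewal argument, as in Kochen and Stone \cite{kochen}.

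Section \ref{s:prel} contains estimates on the environment and on the walk. In Section \ref{s:good} we define good sites and deduce Theorem \ref{t:main} from two propositions, which are proved in Sections \ref{s:comp} and \ref{s:second}. Section \ref{s:sinai} treats Sinai's walk.

The letters $c$ and $C$ stand for positive finite constants that may change from line to line.

\section{Preliminaries}\label{s:prel}

The lemmas of this section, and Propositions \ref{p:comp} and \ref{p:second} below, hold for any weights $w_y=w(\xi_y)$, where $w$ is a measurable function bounded below by a positive constant. We will use this freedom.

\subsection{About the environment}

For each sign, let $S^\pm_n:=\pm\sum_{i=1}^n\log\rho_{\pm i}$ and $\mu_n^\pm:=w_{\pm n}(\ee^{-S^\pm_{n-1}}+\ee^{-S^\pm_n})$. Omitting the sign, put
$$
r_n:=\sum_{i=0}^{n-1}\ee^{S_i},\qquad M_n:=\sum_{i=1}^n\mu_i,\qquad T_n:=\sum_{i=1}^n\mu_ir_i .
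$$
Note that $M_n\le T_n\le M_nr_n$. The two half-lines and $\omega_0$ are independent. The walk $S^-$ has the law of $-S^+$, and both oscillate.

Let $p^+:=\omega_0$, $p^-:=1-\omega_0$ and $b^\pm:=b/p^\pm\ge b$. A direct computation gives $w_{\pm n}\pi(\pm n)/\pi(0)=p^\pm\mu_n^\pm$ and $G(0,\pm n)=r_n^\pm/p^\pm$. Setting
$$
H^\pm:=b\,G(0,\pm\zeta^\pm)=b^\pm r^\pm_{\zeta^\pm},
$$
we therefore have
\begin{equation}\label{char}
\{\zeta^\pm>n\}=\{M_n^\pm\le b^\pm\},\qquad \{\ell^\pm>n\}=\{M_n^\pm\le b^\pm,\ T_n^\pm\le H^\mp\}.
\end{equation}
We also introduce
$$
g^\pm(b):=\#\{n\ge1:\ 2r_n^\pm\le r^\pm_{\ell^\pm(b)}\}<\ell^\pm(b).
$$
All of $\zeta^\pm,H^\pm,\ell^\pm,g^\pm$ are a.s.\ finite and nondecreasing in $b$, and $H^\pm(Kb)\ge KH^\pm(b)$ for $K\ge1$. If $\tilde w\le Kw$ are two weights, then $\tilde\ell^\pm(Kb)\ge\ell^\pm(b)$.

Let $\tau$ be a stopping time on one half-line, and let primes refer to the independent copy obtained by restarting at $\tau$. Then
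\begin{equation}\label{shift}
\begin{gathered}
M_{\tau+n}=M_\tau+\ee^{-S_\tau}M'_n,\qquad r_{\tau+n}=r_\tau+\ee^{S_\tau}r'_n,\\
T_{\tau+n}=T_\tau+r_\tau\ee^{-S_\tau}M'_n+T'_n .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:growth}
For each $K\ge1$ there is a variable $\Delta_K=\sum_{0<|y|\le\nu}\alpha_yw_y$, where $\nu<\infty$ and $\alpha_y\in[0,\infty)$ depend only on $K$ and $\omega$, such that for all $b>0$ and $n\ge0$,
$$
\PP\{\ell^\pm(b)>n\}\ge\PP\{\Delta_K\le b\}\;\PP\{\ell^\pm(Kb)>n\}.
$$
In particular, there is $b_\star$ such that $m(4b)\le\frac32m(b)$ for $b\ge b_\star$.
\end{lemma}

\noindent{\it Proof.} We treat $\ell^-$. Let $\tau^-$ be the first $i$ with $\ee^{S_i^-}\ge2K$, and put $r:=r^-_{\tau^-}\ge1$. Let $\tau^+$ be the first $i$ with $\ee^{S_i^+}\ge K(1+r)$. Set $\Delta:=2(M^-_{\tau^-}+M^+_{\tau^+})$.

Deleting the sites $-\tau^-,\dots,-1$ and $1,\dots,\tau^+$ leaves a copy of $(\omega,\xi)$ that is independent of $\Delta$. Primes refer to this copy, with $Kb$ in place of $b$. Suppose $\Delta\le b$. For $n<\zeta'^\pm$, (\ref{shift}) gives $M^\pm_{\tau^\pm+n}\le b/2+b^\pm/2\le b^\pm$. Hence $\zeta^\pm\ge\tau^\pm+\zeta'^\pm$, and so $H^+\ge(1+r)H'^+$. Since $H'^+\ge b$, for $n<\ell'^-$ we get
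$$
T^-_{\tau^-+n}\le\tfrac12br+(\tfrac12r+1)H'^+\le H^+ .
$$
Thus $\ell^-\ge\ell'^-$. For $\Delta_K$, add to $\Delta$ its analogue for $\ell^+$. \qed

We next fix the scales. Let $d_N$ be a median of $\max_{i\le N}|S_i|$, which does not depend on the sign. Let $t_N$ be a median of $\log(w_1+\dots+w_N)$, and put
$$
\Lambda_N:=\ee^{t_N+4d_N}.
$$
The steps of $S$ are not constant, so the Kolmogorov--Rogozin inequality (\cite{petrov}, Chapter III) gives $\sup_xP\{|S_N-x|\le1\}\le C/\sqrt N$. Hence $d_N\ge c\sqrt N$ for large $N$. Fix $N_0$ such that $\ee^{d_N}\ge32N^2$ for $N\ge N_0$.

\begin{lemma}\label{l:scales}
There are universal constants $\kappa\in(0,1)$, $c$ and $C$ such that the following holds for $N\ge N_0$.
\begin{itemize}
\item[(a)] For both signs, all $x\in\mathbb R$ and all $j\ge1$,
$$\PP\Big\{M_{jN}\le\ee^x,\ \max_{0\le i<jN}(x+S_i)\le t_N+5d_N\Big\}\le C\kappa^j .$$
\item[(b)] For at least one sign, with probability at least $c$ there is $n$ such that $T_n\le\Lambda_N$ and $r_{n+1}\ge2(N^2+r_N)$.
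\end{itemize}
\end{lemma}

\noindent{\it Proof.} Say that $S$ makes an \emph{ascent} if it leaves $(-d_N,d_N)$ within $N$ steps and does so upwards. Define a \emph{descent} in the same way. For one of the signs an ascent has probability at least $1/4$. For the other sign, a descent does.

(a) By the Markov property at multiples of $8N$, it is enough to bound the probability by $1-4^{-8}$ when $j=8$. If $x<t_N-d_N$, then $M_N\ge\ee^{t_N-d_N}>\ee^x$ with probability at least $1/4$. Now let $t_N-d_N\le x\le t_N+5d_N$. Seven consecutive ascents bring $x+S$ above $t_N+5d_N$. Seven consecutive descents bring it below $t_N-d_N$, where the first case applies. For each sign, one of these two options has probability at least $4^{-7}$.

(b) Take the sign for which ascents are likely. Require that $\max_{i\le N}|S_i|\le d_N$, that three consecutive ascents follow time $N$, and that the first $4N$ weights sum to at most $4\ee^{t_N}$. This has probability at least $2^{-11}$. Let $n\le4N$ be the end of the third ascent. Then $r_{n+1}\ge\ee^{2d_N}\ge2(N^2+N\ee^{d_N})\ge2(N^2+r_N)$. Also $S_j-S_i\le3d_N$ for $j\le i\le n$, so $T_n\le8N\ee^{3d_N}\cdot4\ee^{t_N}\le\Lambda_N$. \qed

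\subsection{Quenched results}

Here $(\omega,\xi)$ is fixed, and we use the standard network formulas (see \cite{lp}, Chapter~2). Write
$$
W_k:=\sum_{y\ne0}w_yL(k,y).
$$
The next two lemmas show that the origin is unlikely to dominate if the walk starts beyond $\ell^\pm$, and has a fair chance of doing so if the walk starts within $g^\pm$.

\begin{lemma}\label{l:far}
There is a universal $C$ such that, if $z=\pm n$ with $n\ge\ell^\pm(b)$, then for all $\delta>0$,
$$
P^z_\omega\{\exists k:\ W_k<\tfrac14\delta^2\,b\,L(k,0)\}\le C\delta .
$$
\end{lemma}

\noindent{\it Proof.} We may assume $z<0$ and $\delta\le1/(2\ee)$. For $y\neq0$, the visits to $\{0,y\}$ form alternating runs. Their lengths are independent and geometric on $\{1,2,\dots\}$, with mean $G(y,0)$ at $y$ and mean $G(0,y)$ at $0$. Call $y$ \emph{regular} if, for every $i\ge1$, the first $i$ runs at $y$ have total length at least $\delta iG(y,0)$, and the first $i$ runs at $0$ have total length at most $iG(0,y)/\delta$.

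A geometric variable divided by its mean stochastically dominates a uniform variable on $[0,1]$. So the first requirement fails with probability at most $\sum_{i\ge1}(\delta i)^i/i!\le2\ee\delta$. The second fails with probability at most $\delta$, by the maximal inequality for averages of i.i.d.\ variables. By Markov's inequality, outside an event of probability $C\delta$, the regular sites carry at least half of each of the sums
$$
\Sigma_1:=\sum_{z\le y<0}w_y\frac{\pi(y)}{\pi(0)},\qquad \Sigma_2:=\sum_{z\le y<0}w_yG(y,0),\qquad \Sigma_3:=\sum_{0<y\le\zeta^+}w_y\frac{\pi(y)}{\pi(0)} .
$$

Suppose $L(k,0)\ge1$ and $y$ is regular, and let $i$ be the number of runs at $0$ begun by time $k$. Recall that $G(y,0)/G(0,y)=\pi(y)/\pi(0)$. If $z\le y<0$, then $i$ runs at $y$ are complete, so
$$
L(k,y)\ge\max\Big\{\delta G(y,0),\ \delta^2\frac{\pi(y)}{\pi(0)}L(k,0)\Big\}.
$$
If $y>0$ and $L(k,0)>G(0,y)/\delta$, then $i\ge2$ and $i-1\ge i/2$ runs at $y$ are complete. In that case $L(k,y)\ge\frac12\delta^2\frac{\pi(y)}{\pi(0)}L(k,0)$.

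By assumption, $\Sigma_1>b$ or $\Sigma_2>bG(0,\zeta^+)$. If $\Sigma_1>b$, then $W_k\ge\frac12\delta^2bL(k,0)$. If $\Sigma_2>bG(0,\zeta^+)$, the same bound holds as long as $L(k,0)\le G(0,\zeta^+)/\delta$. For larger values of $L(k,0)$, the inequality $\Sigma_3>b$ gives $W_k\ge\frac14\delta^2bL(k,0)$. \qed

\begin{lemma}\label{l:near}
If $z=\pm n$ with $1\le n\le g^\pm(b)$, then
$$
P^z_\omega\{\exists k:\ L(k,0)\ge1,\ W_k\le64\,b\,L(k,0)\}\ge\tfrac18 .
$$
\end{lemma}

\noindent{\it Proof.} Assume $z<0$, and let $k+1$ be the exit time from $I:=(-\ell^-,\zeta^+)$. Starting from $0$, the number of visits to $0$ before this exit is geometric with mean $\Gamma$, where
$$1/\Gamma=1/G(0,-\ell^-)+1/G(0,\zeta^+).$$
The walk reaches $0$ before $-\ell^-$ with probability $1-r_n^-/r^-_{\ell^-}\ge1/2$. Hence $P^z_\omega\{L(k,0)>\Gamma/2\}\ge1/4$.

The mean weight collected in $I$ before hitting $0$ is at most $T:=T^-_{\ell^--1}$. By (\ref{char}), $T\le bG(0,\zeta^+)$ and $T\le b^-r^-_{\ell^-}=bG(0,-\ell^-)$. So $T\le2b\Gamma$. After hitting $0$, the mean number of visits to $y\in I$ before the exit is at most $\Gamma\pi(y)/\pi(0)$, by reversibility. These visits contribute at most $2b\Gamma$. Thus $E^z_\omega[W_k]\le4b\Gamma$, and $P^z_\omega\{W_k>32b\Gamma\}\le1/8$. \qed

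Finally, $\limsup Z_n/n$ is $\mathbb P$-a.s.\ constant. Indeed, it is invariant under the time shift. By recurrence, it is therefore $P_\omega^z$-a.s.\ equal to a constant that does not depend on $z$. This constant is a translation invariant function of the i.i.d.\ field $(\omega,\xi)$.

\section{Good sites and proof of Theorem \ref{t:main}}\label{s:good}

Attach to each site a \emph{budget} $B_x=B(\xi_x)\ge0$. For $x\ne0$, translate $(\omega,\xi)$ so that $x$ becomes the origin, and let $\ell_x$ and $g_x$ be the values of $\ell^\pm(B_x)$ and $g^\pm(B_x)$ on the side facing $0$. We call $x$ \emph{admissible} if $\ell_x>|x|$, and \emph{good} if $g_x\ge|x|$. Good sites are admissible, and a site with zero budget is neither. Let $\mathcal N_n$ be the number of admissible sites in $[-n,n]$.

We need two propositions. The first says that good sites are, on average, about as numerous as admissible ones. The second bounds the fluctuations of $\mathcal N_n$.

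\begin{proposition}\label{p:comp}
There is $C$ such that, for all $b>0$ and $n\ge1$,
$$
\sum_{N=1}^n\sum_\pm\PP\{\ell^\pm(b)>N\}\le C+C\sum_{N=1}^n\sum_\pm\PP\{g^\pm(3b)\ge N\}.
$$
\end{proposition}

\begin{proposition}\label{p:second}
If $B_x\le K_0w_x$ for a constant $K_0$, then $\EE[\mathcal N_n^2]\le C(1+\EE[\mathcal N_n])^2$ for all $n$.
\end{proposition}

\noindent{\it Proof of Theorem \ref{t:main}.}

\noindent{\it Proof of Part (i).} Let $b$ be as in the assumption, and fix real numbers $\gamma<\gamma'<a$. For $\varepsilon\in(0,1]$ we use the weights and budgets
$$
\tilde w_y:=(\xi_y-\gamma)^-+\varepsilon(1+\xi_y^+),\qquad B_y:=\tfrac1{64}(\xi_y-\gamma)\one_{\{\xi_y>\gamma'\}} .
$$
Tildes, and the words admissible and good, refer to these weights. We have $\tilde w_y\le(1+|\gamma|)w_y$, and $B_y/\tilde w_y$ is bounded.

Choose $K\ge3$ such that $KB_y/3\ge(1+|\gamma|)(b+\xi_y^+)$ whenever $\xi_y>\gamma'$. With positive probability, $\xi_y\ge\gamma$ at all the sites involved in $\tilde\Delta_K$, and on this event $\tilde\Delta_K\to0$ as $\varepsilon\to0$. We can therefore fix $\varepsilon$ such that
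$$
p_0:=\PP\{\tilde\Delta_K\le(\gamma'-\gamma)/192\}>0 .
$$
On $\{\xi_0>\gamma'\}$, Lemma \ref{l:growth} gives
\begin{equation}\label{budget}
\PP\{\tilde\ell^\pm(B_0/3)>N\,|\,\xi_0\}\ge p_0\,\PP\{\tilde\ell^\pm(KB_0/3)>N\,|\,\xi_0\}.
\end{equation}
Moreover, on this event $\tilde\ell^\pm(KB_0/3)$ is at least as large as both $\tilde\ell^\pm(B_0)$ and $\ell^\pm(b+\xi_0^+)$.

Put $A_n:=\sum_{N\le n}\sum_\pm\PP\{\tilde\ell^\pm(B_0/3)>N\}$. By (\ref{budget}) and translation invariance, $A_n\ge p_0\EE[\mathcal N_n]$. Since $m$ is nondecreasing and $Q\{\xi_0>\gamma'\}>0$, the assumption gives $\EE[m(b+\xi_0^+);\,\xi_0>\gamma']=\infty$. Hence (\ref{budget}) also shows that $A_n\to\infty$. By Proposition \ref{p:comp}, the mean number of good sites in $[-n,n]$ is at least $A_n/C-1$.

Call a good site $x$ \emph{successful} if there is a time $k$ with $L(k,x)\ge1$ and
$$
\sum_{y\ne x}\tilde w_yL(k,y)\le(\xi_x-\gamma)L(k,x).
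$$
At such a time, $k\ge|x|$ and $Z_k\ge\gamma(k+1)$. Let $\mathcal N_n'\le\mathcal N_n$ be the number of successful sites in $[-n,n]$. By Lemma \ref{l:near}, $\mathbb E[\mathcal N'_n]\ge(A_n/C-1)/8$. This tends to infinity and is at least $c(1+\EE[\mathcal N_n])$ for large $n$.

Proposition \ref{p:second} and the Paley--Zygmund inequality now give $\mathbb P\{\mathcal N'_n\ge\frac12\mathbb E[\mathcal N'_n]\}\ge c$ for large $n$. So with positive probability there are infinitely many successful sites, and then $\limsup Z_n/n\ge\gamma$. Since the upper limit is a.s.\ constant, this holds almost surely. Let $\gamma\uparrow a$. The reverse inequality is trivial. \qed

\noindent{\it Proof of Part (ii).} We return to the weights $w_y=1+|\xi_y|$. Put
$$
\Xi_n:=\sum_yw_yL(n,y),\qquad \Gamma_x:=\sup_{n\ge0}\frac{(1+\xi_x^+)L(n,x)}{\Xi_n}\le1,\qquad \beta:=1+\xi_0^+ .
$$
If $z=\pm n$ with $n\ge\ell^\pm(4^i\beta)$, then Lemma \ref{l:far} with $\delta=2^{1-i}t^{-1/2}$ gives $P^z_\omega\{\Gamma_0>t\}\le C2^{-i}t^{-1/2}$. Integrating over $t\in(0,1)$, we get $E^z_\omega[\Gamma_0]\le C2^{-i}$. Hence, for all $n\ge1$,
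$$
E^{\pm n}_\omega[\Gamma_0]\le C\sum_{i\ge0}2^{-i}\,\one_{\{n<\ell^\pm(4^i\beta)\}} .
$$
The functions $\ell^\pm(\cdot)$ are independent of $\xi_0$. By translation invariance and Lemma \ref{l:growth},
$$
\sum_x\mathbb E[\Gamma_x]=\sum_z\EE\big[E^z_\omega[\Gamma_0]\big]\le1+C\sum_{i\ge0}2^{-i}\,\EE[m(4^i\beta)]\le1+C\,\EE[m(b_\star+\beta)]<\infty .
$$
Thus $\sum_x\Gamma_x<\infty$ a.s. The chain is null recurrent, because $\sum_x\pi(x)=\infty$. So $L(n,x)/\Xi_n\le L(n,x)/n\to0$ for each $x$. Dominated convergence yields $\sum_x(1+\xi_x^+)L(n,x)=o(\Xi_n)$, which is the second assertion of (ii). It implies $Z_n/n\to-\infty$. \qed

\section{Proof of Proposition \ref{p:comp}}\label{s:comp}

We work conditionally on $\omega_0$; the constants depend neither on $\omega_0$ nor on $b$. For $N\ge N_0$ let
$$
\mathcal E_N:=\{H^+\wedge H^-\ge N^2\Lambda_N\}.
$$

\noindent{\it Step 1.} We show that
\begin{equation}\label{step1}
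\PP(\mathcal E_N)\le C\kappa^N+C\sum_\pm\PP\{g^\pm(3b)\ge N\}.
\end{equation}
Let $\tau^\pm$ be the first $i\ge0$ with $b^\pm\ee^{S_i^\pm}\ge\Lambda_N$. Lemma \ref{l:scales}(a), with $x=\log b^\pm$ and $j=N$, gives $\PP\{\tau^\pm\wedge\zeta^\pm>N^2\}\le C\kappa^N$. If $\zeta^\pm\le\tau^\pm\wedge N^2$, then $H^\pm<N^2\Lambda_N$. Therefore
\begin{equation}\label{passage}
\PP\{H^\pm\ge N^2\Lambda_N\}\le\PP\{\tau^\pm<\zeta^\pm,\ \tau^\pm\le N^2\}+C\kappa^N .
\end{equation}

Suppose, say, that Lemma \ref{l:scales}(b) holds for the sign $-$, and write $\tau:=\tau^-$. Consider the event
$$
\{H^+\ge N^2\Lambda_N\}\cap\{\tau<\zeta^-,\ \tau\le N^2\}.
$$
Its probability is at least $\PP(\mathcal E_N)-C\kappa^N$, and it is independent of the negative half-line restarted at $\tau$. On this event, omitting the sign $-$ from $S,M,r,T$,
$$
M_\tau\le b^-,\qquad T_\tau\le b^-r_\tau\le N^2\Lambda_N,\qquad r_\tau\le N^2\ee^{S_\tau},\qquad \ee^{-S_\tau}\le b^-/\Lambda_N .
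$$
With probability at least $c$, the restarted half-line provides $n$ as in Lemma \ref{l:scales}(b). Then (\ref{shift}) gives
$$
M_{\tau+n}\le2b^-,\qquad T_{\tau+n}\le(2N^2+1)\Lambda_N\le H^+(3b),
$$
so $\ell^-(3b)\ge\tau+n+1$. Furthermore,
$$
r_{\tau+n+1}\ge2\ee^{S_\tau}(N^2+r'_N)\ge2r_{\tau+N}\ge2r_N .
$$
Hence $g^-(3b)\ge N$, which proves (\ref{step1}).

\medskip
\noindent{\it Step 2.} Fix a sign and omit it. Let $k\ge2$. If $\ell>kN$, then $T_{kN}\le H^+\wedge H^-$, by (\ref{char}) and $T_{kN}\le M_{kN}r_{kN}$. Thus
\begin{equation}\label{Tsmall}
T_{kN}<N^2\Lambda_N\quad\hbox{on }\ \{\ell>kN\}\setminus\mathcal E_N .
\end{equation}
If in addition $g(b)<N$, then $r_{kN}<2r_N$.

Restart the half-line at time $N$, and define $x$ by $\ee^x:=N^2\Lambda_N\ee^{S_N}/r_N$. By (\ref{shift}), the last two inequalities imply
$$
M'_{(k-1)N}\le\ee^x,\qquad \ee^{x+S'_i}\le2N^2\Lambda_N\le\ee^{t_N+5d_N}\quad(0\le i<(k-1)N).
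$$
Both $x$ and the event $\{\ell>N\}$ are independent of the restarted half-line. So Lemma \ref{l:scales}(a) gives
\begin{equation}\label{goodlambda}
\PP\{\ell>kN\}\le\PP(\mathcal E_N)+\PP\{g(3b)\ge N\}+C\kappa^k\,\PP\{\ell>N\}.
\end{equation}

\noindent{\it Step 3.} By monotonicity,
$$
\sum_{N=1}^n\PP\{\ell>kN\}\ge\frac1k\sum_{N=1}^n\PP\{\ell>N\}-1 .
$$
Choose $k$ such that $C\kappa^k\le1/(2k)$ in (\ref{goodlambda}), and sum (\ref{goodlambda}) over $N_0\le N\le n$. The last term is absorbed in the left-hand side, and (\ref{step1}) finishes the proof. \qed

\section{Proof of Proposition \ref{p:second}}\label{s:second}

By symmetry it suffices to treat the number $\mathcal N_n^+$ of admissible sites in $[1,n]$. For $x\ge1$, let $J_x$ be the first $j>x$ such that $\sum_{x<y\le j}w_y\pi(y)>B_x\pi(x)$. The event $\{x\hbox{ is admissible},\ J_x=j\}$ depends only on $(\omega_y,\xi_y)_{0\le y\le j}$. On this event, we count the admissible sites $x'\in(x,n]$.

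If $x'$ is admissible, then $w_x\pi(x)\le B_{x'}\pi(x')\le K_0w_{x'}\pi(x')$. On the other hand, $\sum_{x<y<j}w_y\pi(y)\le K_0w_x\pi(x)$. So at most $K_0^2$ admissible sites lie in $(x,j)$, and at most $K_0^2+2$ lie in $(x,j+1]$.

If $x'>j+1$ is admissible, then $\ell_{x'}>x'-(j+1)$. This last event depends only on $(\omega_y,\xi_y)_{y\ge j+1}$, and it has the same probability as the admissibility of $x'-j-1$. The conditional mean number of such $x'$ is therefore at most $\EE[\mathcal N_n^+]$.

Summing over $x$ and $j$, we obtain
$$
\EE[(\mathcal N_n^+)^2]\le\EE[\mathcal N_n^+]\,\big(2K_0^2+5+2\EE[\mathcal N_n^+]\big),
$$
which proves the proposition. \qed

\section{Proof of Theorem \ref{t:sinai}}\label{s:sinai}

We now assume (\ref{sinai}), and $w_y=1+|\xi_y|$. We treat both choices of $\theta_\pm$ together, calling $\theta_\pm^2=2q/\sigma^2$ (with $\EE[Y]<\infty$) the \emph{second choice}. For both, $\theta^2\asymp q$ and $\theta^2$ is a Lipschitz function of $q$.

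Fix a sign and put $v:=u'/u$. Then $v'=\theta^2-v^2$, and $v=\theta$ on $(-\infty,0)$. As $\theta$ is nonincreasing, comparison with equations with constant coefficients gives $v(t)\ge\theta(t-)$. Thus $v$ is bounded and nonincreasing, and for $h>0$,
\begin{equation}\label{ode}
\begin{gathered}
0\le(1/v)'=1-\theta^2/v^2\le1,\qquad v(t+h)\le\theta(t)+1/h,\\
1+hv(t)\le u(t+h)/u(t)\le\ee^{hv(t)} .
\end{gathered}
\end{equation}
Since $q(Y-)$ stochastically dominates a uniform variable on $[0,1]$,
\begin{equation}\label{integrable}
\EE[1/v(Y)]\le C\,\EE[q(Y-)^{-1/2}]<\infty .
\end{equation}

\subsection{A survival estimate}

Let $\chi_i:=s+S_i$ and $\tau:=\min\{i\ge0:\chi_i\ge t\}$, and put $\varphi(s,t):=\PP\{M_\tau\le\ee^s\}$.

\begin{lemma}\label{l:surv}
For both signs, $\varphi(s,t)\asymp u(s)/u(s\vee t)$, uniformly in $t\in\mathbb R$ and in large $s$.
\end{lemma}

\noindent{\it Proof.} We may assume $t>s$. Let $\eta$ be a step of $S$, and let $u_1(x):=E[u(x+\eta)]$. By convexity, $u_1\ge u$. For large $x$ put
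$$
f(x):=\Big|\log\frac{F(x)u_1(x)}{u(x)}\Big|+\EE[\ee^{Y-x};\,Y\le x].
$$
We first check that, summing over large integers $j$,
\begin{equation}\label{errors}
\sum_j\frac1{v(j)}\sup_{[j,j+1]}f<\infty .
\end{equation}

Freeze the coefficient of the differential equation at $x$. With $\theta=\theta(x)$, $v=v(x)$ and $|h|\le D$, this gives
$$
\frac{u(x+h)}{u(x)}=\ee^{\theta h}+(v-\theta)\frac{\sinh\theta h}\theta+O\big(q(x-D)-q(x+D)\big),
$$
where the quotient is read as $h$ if $\theta=0$. Since $E[\eta]=0$, we have $E[\sinh(\theta\eta)/\theta]=O(\theta^2)$. Also $F(x)E[\ee^{\theta\eta}]=1$, up to an error $O(q(x)^{3/2})$ for the second choice. So, for $x\in[j,j+1]$,
$$
f(x)\le C\theta(x)^2\big(v(x)-\theta(x)\big)+C\,\EE[\ee^{-|Y-j|}],
$$
with an additional term $Cq(j)^{3/2}$ for the second choice.

We take these terms in turn. For any $y\in[j-1,j]$,
$$
\frac{\theta(x)^2(v(x)-\theta(x))}{v(j)}\le v(x)^2-\theta(x)^2\le v(y)^2-\theta(y)^2+\theta(j-1)^2-\theta(j+1)^2 .
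$$
Averaging over $y$ bounds the left side by $v(j-1)-v(j)+\theta(j-1)^2-\theta(j+1)^2$, which is summable. Next, $1/v$ is Lipschitz, so $\sum_j\ee^{-|Y-j|}/v(j)\le C(1+1/v(Y))$, and (\ref{integrable}) applies. Lastly, $q(j)^{3/2}/v(j)\le Cq(j)$ is summable when $\EE[Y]<\infty$. This proves (\ref{errors}).

We now use a Doob transform. Under $\hat P_x$, let $\chi$ be the chain started at $x$ whose step from $y$ has density $u(y+\eta)/u_1(y)$ with respect to the law of $\eta$. Since $u_1\ge u$, the process $1/u(\chi_i)$ is a supermartingale. So from $x\ge y$, the chain ever enters $(-\infty,y]$ with probability at most $u(y)/u(x)$.

The densities are bounded below. Hence from $[j,j+1]$ the chain passes $j+2$ within a bounded number of steps with probability at least $c$. It then never returns with probability at least $1-u(j+1)/u(j+2)\ge cv(j)$. The mean number of visits to $[j,j+1]$ is therefore at most $C/v(j)$, from any starting point, and $\chi_i\to+\infty$. By (\ref{errors}) we can fix $x_0>0$ with $F(x_0)\ge1/2$ such that
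$$
\Sigma:=\sum_{i\ge0}f(\chi_i)\one_{\{\chi_i\ge x_0\}}\quad\hbox{satisfies}\quad\sup_x\hat E_x[\Sigma]\le\tfrac14 .
$$
The Markov property gives $\hat E_x[\Sigma^n]\le n!\,4^{-n}$, and so $\hat E_x[\ee^\Sigma]\le2$. (This is Khas'minskii's lemma.)

Let $\Pi:=\prod_{i<\tau}F(\chi_i)$ and $\mathcal D:=\{\min_{i\le\tau}\chi_i\ge x_0\}$. For any event $\mathcal B$ determined by $(\chi_i)_{i\le\tau}$,
\begin{equation}\label{doob}
E[\Pi;\mathcal B]=\hat E_s\Big[\frac{u(s)}{u(\chi_\tau)}\prod_{i<\tau}\frac{F(\chi_i)u_1(\chi_i)}{u(\chi_i)};\ \mathcal B\Big],\qquad u(\chi_\tau)\asymp u(t).
\end{equation}

{\it Upper bound.} If $M_\tau\le\ee^s$, then $\log w_{\pm i}\le\chi_i$ for $1\le i\le\tau$. Hence $\varphi(s,t)\le2\psi(s)$, where $\psi(s):=E[\Pi]$. For fixed $t$, the function $\psi$ is nondecreasing. Started below $x_0$, the walk $\chi$ enters $(-\infty,0)$, where $F=0$, before $[x_0,\infty)$ with probability at least $c$. So, for $s\ge x_0+D$,
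$$
E[\Pi;\mathcal D^c]\le\sup_{x<x_0}\psi(x)\le(1-c)\psi(x_0+D)\le(1-c)\psi(s).
$$
Thus $\psi(s)\le c^{-1}E[\Pi;\mathcal D]\le Cu(s)/u(t)$, by (\ref{doob}) and the bound on $\hat E_s[\ee^\Sigma]$.

{\it Lower bound.} Let $\mathcal B:=\mathcal D\cap\{\sum_{i\le\tau}f(\chi_i)\le1\}$. Once $u(s)\ge2u(x_0)$, we have $\hat P_s(\mathcal B)\ge1/4$. So (\ref{doob}) gives $E[\Pi;\mathcal B]\ge cu(s)/u(t)$.

Given a path in $\mathcal B$, the event $\{\log w_{\pm i}\le\chi_i,\ 1\le i\le\tau\}$ has probability at least $\Pi$. Conditionally on it, $\ee^{-s}M_\tau$ has mean at most $(1+\ee^D)\sum_{i\le\tau}f(\chi_i)/F(\chi_i)\le2(1+\ee^D)$. With $h:=\log(4+4\ee^D)$, Markov's inequality yields
$$
\varphi(s+h,t+h)=\PP\{M_\tau\le\ee^{s+h}\}\ge c\,u(s)/u(t).
$$
This suffices, since $u(\cdot+h)\asymp u$. \qed

\subsection{Evaluation of $m$}

Let $b=\ee^s$ be large. We first show that
\begin{equation}\label{mE}
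m(b)\asymp1+\sum_{N\ge N_0}\PP(\mathcal E_N).
\end{equation}
By (\ref{step1}) and Lemma \ref{l:growth}, the right side is at most $Cm(3b)\le Cm(b)$.

For the converse, Donsker's theorem gives $d_N\asymp\sqrt N$. It also shows that, for both signs and large $N$, with probability at least $c$ we have $S_i\le-6d_N$ for all $N<i\le2N$ and $\sum_{N<i\le2N}w_{\pm i}\ge\ee^{t_N}$. On this event $T_{2N}\ge M_{2N}>N^2\Lambda_N$. Apply this to the successive blocks of length $2N$ after time $N$. By (\ref{shift}) and (\ref{Tsmall}),
$$
\PP\{\ell^\pm>kN\}\le\PP(\mathcal E_N)+(1-c)^{\lfloor(k-1)/2\rfloor}\,\PP\{\ell^\pm>N\}.
$$
Summing as in Step 3 of Section \ref{s:comp} proves (\ref{mE}).

Put $h_N:=\log\Lambda_N$ and $h'_N:=\log(N^2\Lambda_N)$. By the definition of $H^\pm$ and by (\ref{passage}),
$$
\varphi_\pm(\log b^\pm,h'_N)\le\PP\{H^\pm\ge N^2\Lambda_N\,|\,\omega_0\}\le\varphi_\pm(\log b^\pm,h_N)+C\kappa^N .
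$$
The two sides are independent given $\omega_0$, and $\log b^\pm=s+O(1)$. Let $U:=u_+u_-$. By Lemma \ref{l:surv} and (\ref{mE}), it remains to prove
\begin{equation}\label{sumPsi}
\sum_{N\ge N_0}\frac{U(s)}{U(s\vee h_N)}\asymp\Psi(s),
\end{equation}
and the same with $h'_N$. The added $1$ in (\ref{mE}) is harmless, because (\ref{ode}) gives $\Psi(s)\ge(v_+(s)+v_-(s))^{-2}\to\infty$. The argument below uses only $h_N-t_N\asymp\sqrt N$, which also holds for $h'_N$.

The sum of $N$ weights lies between their maximum and $N$ times their maximum. By the definition of $t_N$, it follows that $q(t_N)\le1/N$ and $q((t_N-\log N)-)\ge1/(2N)$. Then (\ref{ode}) gives
$$
v_\pm(h_N)\le\theta_\pm(t_N)+\frac1{h_N-t_N}\le\frac C{\sqrt N},\qquad
\frac1{v_\pm(h_N)}\le\frac1{v_\pm(t_N-\log N)}+C\sqrt N\le C\sqrt N .
$$
As $v_\pm$ are monotone, $\#\{N\ge N_0:h_N\le t\}\asymp v_\pm(t)^{-2}$ for large $t$. In particular $v_+\asymp v_-$. The sum in (\ref{sumPsi}) therefore equals
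$$
\int_s^\infty\#\{N\ge N_0:h_N\le t\}\,\frac{U(s)}{U(t)}\,(v_+(t)+v_-(t))\,dt\ \asymp\ \int_s^\infty\frac{U(s)}{U(t)}\,\frac{dt}{v_+(t)} .
$$
By the second line of (\ref{ode}), $1/v_+(t)\asymp\int_t^\infty U(t)/U(r)\,dr$. Fubini's theorem now gives (\ref{sumPsi}), and so $m(\ee^s)\asymp\Psi(s)$.

Finally, $\Psi$ is nondecreasing because $U$ is log-concave, and $\Psi(s+h)\le\Psi(s)U(s+h)/U(s)\le\ee^{Ch}\Psi(s)$. So the criterion of Theorem \ref{t:main}(i) is equivalent to $\EE[\Psi(Y_+)]=\infty$. \qed

\subsection{Proof of Corollary \ref{c:closed}}

(a) This is a classical asymptotic integration of Hartman--Wintner type. Since $q$ is monotone, the assumption gives $t^2q(t)\to0$. Hence $\EE[Y]<\infty$, and we may take $\theta_\pm^2=2q/\sigma^2$. On $[1,\infty)$, the functions $u_\pm$ are comparable to the solution $u$ with $u(0)=0$ and $u'(0)=1$.

Put $y(t):=tu'(t)/u(t)-1$, which is nonnegative by convexity, and $k(t):=2t^2q(t)/\sigma^2$. Then $ty'=k-y-y^2$, so $y(t)\le t^{-1}\int_0^tk$. The function $k$ is bounded and lies in $L^2(dt/t)$. By Hardy's inequality, the same holds for $y$. Therefore
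$$
\log\frac{u(t)}t=\int_0^t\frac{y(r)}r\,dr=\int_0^t\frac{k(r)}r\,dr+O(1)=\frac{\EE[(Y\wedge t)^2]}{\sigma^2}+O(1).
$$
Thus $U(t)\asymp t^2\Phi(t)$. Since $\Phi(3s)\le C\Phi(s)$, we may replace $t-s$ by $t$ in the definition of $\Psi$, which gives (a).

(b) For large $s$, (\ref{ode}) and the assumptions give $c\sqrt{q(s)}\le v_\pm(s)\le\theta_\pm(s/2)+2/s\le C\sqrt{q(s)}$. The lower bound $\Psi(s)\ge(v_+(s)+v_-(s))^{-2}\ge c/q(s)$ follows. Moreover, $(1/v_\pm)'=1-\theta_\pm^2/v_\pm^2\le\lambda$ on some half-line $[s_0,\infty)$, for a constant $\lambda\in(0,1)$. Hence $u_\pm(s+h)/u_\pm(s)\ge(1+\lambda hv_\pm(s))^{1/\lambda}$. As $2/\lambda>2$, integration gives $\Psi(s)\le C/q(s)$. The stated test is Theorem \ref{t:sinai}, because $q(\log(1+x))=Q\{|\xi_0|>x\}$. \qed

\end{document}
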